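# Charged particle in three weakly mismatched plane waves: confinement and phase-independent control of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weakly damped motion of a charged particle in a main wave, a chaos-inducing wave, and a control wave is studied analytically, without assuming commensurate wavelengths. It is proved that a small wave-number mismatch removes the need to tune the phase of the control wave. Under two conditions on Melnikov integrals, every trajectory converges to a periodic one, for every initial phase, and the topological entropy is zero. This occurs although the Melnikov function still changes sign in a positive fraction of the potential wells. If $\mu$ measures the perturbation, the mismatch may be as large as a constant times $\sqrt\mu$, and this order is optimal. For an explicit family of parameters, both ends of the window of control amplitudes are determined exactly.

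---

A charged particle exposed to two electrostatic waves can already move chaotically, and the resulting transport is a concern in plasma and beam physics [1]. It is therefore useful to know when one additional weak wave restores regular motion. Chacón [2] examined this question for the dissipative model

$$\ddot x+\gamma\dot x=-\frac em\big[\mathcal E_0\sin(k_0x-\omega_0t)+\mathcal E_c\sin(k_cx-\omega_ct)+\mathcal E_s\sin(k_sx-\omega_st-\Psi)\big].\tag{1}$$

Put $\xi=k_0x-\omega_0t$ and $\tau=(ek_0\mathcal E_0/m)^{1/2}t$. Suppose, as in [2], that the two weak waves have frequencies $\Omega>0$ and $p\Omega$ in this frame, with $p$ a positive integer. With dots now denoting $d/d\tau$,

$$\ddot\xi+\sin\xi=-\mu\big[\delta+\eta\dot\xi+a\sin(K\xi-\Omega\tau)+b\sin(K_s\xi-p\Omega\tau-\Psi)\big].\tag{2}$$

Here $\mu a=\mathcal E_c/\mathcal E_0$, $\mu b=\mathcal E_s/\mathcal E_0$, $K=k_c/k_0$, $K_s=k_s/k_0$, and $\mu>0$ is small. It is assumed throughout that $2\pi|\delta|<8\eta$.

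The main result of [2] is a range of $b$ in which the Melnikov function [3] has no zeros, provided that $\Psi$ takes an optimal value. For incommensurate wavelengths (the "type II" mechanism), the simulations in [2] suggested something that this criterion does not predict: regularization appeared not to depend on $\Psi$.

Other work on control by weak periodic excitations has optimized the waveform and phase of the excitation [4–6]. Its criteria again require a Melnikov function of one sign, and do not describe the fate of all trajectories. A small *frequency* detuning is known to make regular and chaotic motion alternate [7]. In Hamiltonian driven lattices, spatial phase modulation and disorder have been found numerically to produce localization and regular motion [8]. The closest mathematical work is the analysis of passable and impassable resonances by Morozov, Shil'nikov, and later coworkers [9], whose viewpoint is used below. To my knowledge, no phase-independent suppression theorem has been proved for Eq. (2). This Letter gives one and establishes its limits.

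Write $K_s=pK+l+\sigma$, where $l$ is an integer and $|\sigma|\le1/2$ is the *mismatch*. With $v=\dot\xi$, $\theta=\Omega\tau-K\xi$, and $\psi=\Psi-\sigma\xi$, Eq. (2) becomes

$$\ddot\xi+\sin\xi=\mu F,\qquad F=-\delta-\eta v+g(\xi,\theta,\psi),\tag{3}$$

where $g=a\sin\theta+b\sin(p\theta-l\xi+\psi)$. Unless three waves are specified, $g$ may be any real trigonometric polynomial with zero mean in $\theta$, so larger wave packets are included. Its degree in $\theta$ is denoted by $J$.

The energy $h=v^2/2-1-\cos\xi$ satisfies $\dot h=\mu vF$. Since $v^2\ge2h$, every solution enters and remains in a region $h\le H$, with $H$ independent of $\mu$. "Entropy" will mean the topological entropy of the autonomous flow of $(\xi,\theta,\psi,v)\in\mathbb T^3\times\mathbb R$ on this compact region. That flow contains all values of $\Psi$ at once.

The interval $|\xi-2\pi n|<\pi$ is *well* $n$, and its endpoints are *ridges*. One has $h\ge0$ at a ridge and $h\le0$ at a turning point. At the center of well $n$, $\psi$ equals $\psi_n=\Psi-2\pi\sigma n$.

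For $E\ge0$, let $v_E=[2(E+1+\cos\xi)]^{1/2}$ and $t_E(\xi)=\int_0^\xi d\xi/v_E$. The work done in crossing a well to the right ($+$) or left ($-$) is described by

$$M^\pm(E,\theta,\psi)=-D^\pm(E)\pm\int_{-\pi}^{\pi}g\big(\xi,\theta\pm\Omega t_E-K\xi,\psi\big)\,d\xi,\qquad D^\pm=\eta\int_{-\pi}^{\pi}v_E\,d\xi\pm2\pi\delta.\tag{4}$$

The following properties are immediate.

(i) $M^\pm$ is continuous, including at $E=0$, and is uniformly Lipschitz in $\theta$ and $\psi$. Its mean in $\theta$ is $-D^\pm(E)\le-D^\pm(0)<0$.

(ii) For three waves, $M^\pm=-D^\pm+A^\pm\sin\theta+B^\pm\sin(p\theta+\psi)$. Here $A^\pm=a\Lambda_E^\pm(K,\Omega)$, $B^\pm=b\Lambda_E^\pm(pK+l,p\Omega)$, and
$$\Lambda_E^\pm(K,\Omega)=\pm\int_{-\pi}^\pi\cos(K\xi\mp\Omega t_E)\,d\xi.$$
At $E=0$ and $\sigma=0$ this is the Melnikov function of [2].

(iii) For $E>0$, the unperturbed crossing time is $T(E)=2t_E(\pi)$, and $\theta$ advances by $w^\pm(E)=\Omega T\mp2\pi K$ per well. For bounded $E$, the quantity $-T'=\int v_E^{-3}d\xi$ lies between two positive multiples of $1/E$.

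Set $m^\pm(\psi)=\max_\theta M^\pm(0,\theta,\psi)$. For $E>0$, let $\overline M^\pm$ be the resonant part of $M^\pm$, which keeps only the harmonics $e^{ij\theta}$ with $jw^\pm(E)\in2\pi\mathbb Z$. For $E=0$, let $\overline M^\pm=M^\pm$. The two conditions are:

**(A)** $m^+(\psi)+m^-(\psi)<0$ for every $\psi$.

**(B)** For each sign and each $E\ge0$, there is *some* $\psi$ such that $\overline M^\pm(E,\theta,\psi)<0$ for all $\theta$.

Condition (A) says that a round trip in one well loses energy near the separatrix. Condition (B) is automatic except at $E=0$ and at the discrete resonant energies.

**Theorem 1.** *Assume (A), (B), and $2/\Omega\notin\mathbb Z$. There are $c,\mu_0>0$ such that, if*
$$0<\mu<\mu_0,\qquad 0<|\sigma|\le c\sqrt\mu,\tag{5}$$
*then for every $\Psi$ every solution of Eq. (3) stays bounded as $\tau\to\infty$ and converges to a periodic solution. The entropy is zero, and the maximal Lyapunov exponent is nonpositive for almost every initial condition.*

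**Theorem 2.**

*(a) If $m^+(\psi)>0$ for all $\psi$, or $m^-(\psi)>0$ for all $\psi$, then the entropy is positive for all small $\mu$ and $|\sigma|$.*

*(b) If $m^+(\psi)+m^-(\psi)>0$ for some $\psi$, then for any continuous choice $\sigma(\mu)\to0$ the entropy is positive along a sequence $\mu\to0$.*

*(c) Consider three waves with $|A^+|>D^+$ at $E=0$. There is $C$ such that, for small $\mu$, $C\sqrt\mu\le|\sigma|\le1/2$, and every $\Psi$, some solution has $\xi\to\infty$.*

*(d) In the setting of (c), suppose that $\Lambda_0^+(pK+l,p\Omega)\ne0$, and fix $b_1>0$. There is $C_1$ such that, for all but finitely many $b\in[0,b_1]$, the entropy is positive when $\sigma=C_1\sqrt\mu$ and $\mu$ is small.*

**Corollary.** *Let $K=p=1$, $l=0$, $1<\Omega\le6/5$, and $0\le\delta\le\eta$. Define*
$$\Lambda=\frac{4\pi\Omega^2e^{\pi\Omega/2}}{\sinh\pi\Omega},\qquad a_M=\frac{8\eta+2\pi\delta}{\Lambda},\qquad a_T=\frac{16\eta}{(1+e^{-\pi\Omega})\Lambda}.$$
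*Suppose that $a>a_M$, so that the uncontrolled system is chaotic. Then Theorem 1 applies whenever*
$$a-a_M<b<a_T-a.\tag{6}$$
*Theorem 2(a) applies if $0\le b<a-a_M$, and Theorem 2(b) applies if $b\ge0$ and $b>a_T-a$.*

Three remarks clarify these statements. First, the mechanism differs from frustration of the homoclinic bifurcation. If $|A^+|>D^+$ at $E=0$, evaluating $M^+$ at the maximum of $A^+\sin\theta$ gives $m^+>0$ on at least half of the $\psi$-circle. The Melnikov function therefore changes sign in about half of the wells or more, whatever $b$ is. The mismatch works by creating blocks of order $1/|\sigma|$ wells in which the phase is favorable. Crossing a block costs energy of order $\mu/|\sigma|$, whereas a particle can never gain more than $O(\sqrt\mu)$.

Second, the mismatch is essential. If $\sigma=0$ and $m^+(\Psi)>0$, Theorem 2(a), applied with $\psi$ frozen at $\Psi$, gives chaos. Parts (c) and (d) show that the exponent $1/2$ in Eq. (5) is optimal, both for confinement and for zero entropy.

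Third, irrational $\sigma$ in the Corollary is a type II configuration, and $a-a_M$ is exactly the lower threshold derived in [2] for the optimal phase. The phase can thus be left arbitrary with no increase in the threshold amplitude. The window (6) is nonempty when $a<(a_M+a_T)/2$. This bound exceeds $1.45\,a_M$ for $\delta=0$ and $1.03\,a_M$ for $\delta=\eta$.

The proofs follow. Constants are independent of $\mu$, $\sigma$, $\Psi$, and the well. The reflection $\xi\to-\xi$ preserves the class of equations (3), so one direction of motion suffices. Omitted superscripts mean $+$.

**Lemma 1.** *Given $\zeta>0$, there are $r,h_*>0$ such that the following holds for small $\mu$ and $|\sigma|$, as long as $|h|\le h_*$. The motion alternates between stays within distance $r$ of a ridge and monotone transits of a well.*

- *During a stay of any duration, $h$ varies by at most $\zeta\mu$.*
- *A solution that stays forever converges to a periodic saddle solution, on which $h=O(\mu^2)$.*
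- *A transit of well $n$ changes $h$ by $\mu M^\pm(0,\theta,\psi_n)$, up to an error $\zeta\mu$, where $\theta$ is the phase at the center.*

*Proof.* Take $r$ small and $h_*\le r^2/4$. Then $v$ is bounded away from zero outside the stays. Near each ridge, the implicit function theorem gives a $2\pi/\Omega$-periodic solution $z$ within $O(\mu)$ of it. The difference $x=\xi-z$ obeys $\ddot x=\sin x+O(\mu(|x|+|\dot x|))$. During a stay, therefore,
$$\frac{d}{d\tau}(x\dot x)\ge\tfrac12(x^2+\dot x^2),\qquad\text{so}\qquad\int(x^2+\dot x^2)\,d\tau=O(r^2).$$
For an infinite stay this forces $(x,\dot x)\to0$, since the integrand has bounded derivative.

The function $\dot x^2/2+\cos x-1$ has derivative $O(\mu(x^2+\dot x^2))$ and differs from $h$ by $O(\mu r)$. Hence $h$ varies by $O(\mu r)$. In a transit, $h$ changes by $\mu\int F\,d\xi$. For fixed $r$, the transit converges uniformly to the separatrix as $h_*,\mu,\sigma\to0$, and the omitted ends of the integral (4) contribute $O(r)$. Choose $r$ first and then the other parameters. ∎

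During rightward motion, let $h_n$ be the energy at the left ridge of well $n$, and $\theta_n$ the phase at its center. The next lemma is a form of the separatrix map [1] with error bounds.

**Lemma 2.** *Uniformly over monotone crossings of a well, as $\mu,\sigma\to0$,*
$$h_{n+1}=h_n+\mu\,[M(h_n,\theta_n,\psi_n)+o(1)].\tag{7}$$
*If $h_{n+1}\ge\mu^{3/2}$, then $v\ge v_{h_{n+1}}/2$ between the centers of wells $n$ and $n+1$, and*
$$\theta_{n+1}=\theta_n+w(h_{n+1})+O\big(\mu/\sqrt{h_{n+1}}\big).\tag{8}$$

*Proof.* At distance more than $r$ from the ridges, the crossing converges uniformly to the unperturbed one. The rest of $\int F\,d\xi$ is $O(r)$. This proves Eq. (7).

Put $E=h_{n+1}$, and let $x$ be the displacement from that ridge. While $v>0$ one has $|v^2-v_E^2|\le C\mu|x|$. Since $v_E^2$ is comparable to $E+x^2$, the relative error in $v$ is $O(\mu/\sqrt E)=o(1)$, and $v$ cannot vanish. The error in the travel time is at most
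$$C\mu\int|x|(E+x^2)^{-3/2}dx=O(\mu/\sqrt E).\qquad∎$$

**Lemma 3.** *There is $C_0$ such that, for small $\mu$ and $|\sigma|\le\sqrt\mu$, every solution in $h\le H$ satisfies*
$$h(\tau_2)\le\max\{h(\tau_1),0\}+C_0\sqrt\mu\qquad(\tau_2\ge\tau_1).$$

*Proof.* Since $h\le0$ at turning points, it suffices to treat monotone motion. The energy changes by $O(\mu)$ within one well, so it suffices to bound the $h_n$. Let $E$ be the larger of $\sqrt\mu$ and the first $h_n$. For a small constant $\kappa$, put
$$N=\lceil\kappa\sqrt{E/\mu}\,\rceil,\qquad d=\kappa^{-2}\sqrt{\mu/E}.$$
In $N$ steps the energy changes by at most $\rho=C\mu N=O(\kappa\sqrt{\mu E})$.

Consider the interval $[E,E+R\sqrt{\mu E}]$, with $R$ fixed. By (iii), $w$ varies on it by $o(1)$. For each $1\le j\le J$, the part where $\operatorname{dist}(jw,2\pi\mathbb Z)<d$ is therefore an interval of length $O(\kappa^{-2}\sqrt{\mu E})$. If $R=R(\kappa)$ is large, some subinterval $[E_1,E_1+\rho]$ avoids all these parts.

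Suppose that $h_n\in[E_1,E_1+\rho]$. For $0\le k<N$, Eq. (8) gives
$$\theta_{n+k}-\theta_n-kw(h_n)=O\big(N\rho/E+N\mu/\sqrt E\big)=O(\kappa^2)+o(1).$$
Also $\psi_{n+k}-\psi_n=O(\kappa)$. Now sum Eq. (7). Along the rigid rotation by $w(h_n)$, each nonconstant harmonic gives a geometric sum of size $O(1/d)=O(\kappa N)$. Hence
$$h_{n+N}-h_n=\mu N\,[-D(h_n)+O(\kappa)+o(1)]<0$$
for small $\kappa$ and $\mu$. The energies sampled every $N$ steps thus never exceed $E_1+\rho$, and the intermediate ones never exceed $E_1+2\rho$. ∎

The last lemma treats resonances inside a well. It must allow degenerate fixed points, because the phases $\psi_n$ may be dense.

**Lemma 4.** *Consider analytic maps of a fixed strip, commuting with $x\to x+2\pi$, of the form*
$$\bar x=x+\alpha(y)+O(\mu),\qquad\bar y=y+O(\mu),$$
*with errors measured in $C^4$, $\alpha(0)=0$, and $\alpha'(0)=1$. Suppose that the Jacobian is a constant $1-\mu\Gamma$, with $\Gamma$ between positive bounds. Suppose also that the mean of $(\bar y-y)/\mu$ on $y=0$ is bounded away from zero. Then there is $y_0>0$ such that, for small $\mu$, every forward orbit in $|y|\le y_0$ converges to a fixed point. There are finitely many such points modulo $2\pi$.*

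*Proof.* Let $y=Y(x)=O(\mu)$ be the curve on which $\bar x=x$, and replace $y$ by $y-Y(x)$. Regard $\bar y$ as a function of $(\bar x,y)$. On $y=0$ one has $\partial\bar x/\partial x=1$, so the $y$-derivative of this function equals the Jacobian there. Consequently
$$\bar x-x=\alpha(y)+O(\mu|y|),\qquad\bar y-y=s-\mu\Gamma y+O(\mu y^2),\qquad s=\mu q(\bar x).\tag{9}$$
Here $q$ is periodic, analytic, and bounded in $C^2$. Its mean $q_0$ is bounded away from zero. Reversing the signs of $x$ and $y$ if necessary, take $q_0>0$.

Let $W(y)=\int_0^y\alpha$ and $U(x)=-\int_0^xq$. Write $\Delta$ for the increment in one step. Taylor's formula and $2\mu|ys|\le\sqrt\mu(\mu y^2+s^2)$ give
$$\begin{aligned}\Delta W&\simeq\alpha(y)s-\mu\Gamma y^2+\tfrac12s^2,\\ \mu\,\Delta U&\simeq-\alpha(y)s+\tfrac12\mu q'(\bar x)y^2,\\ \mu\,\Delta(qy)&\simeq s^2+\mu q'(\bar x)y^2,\end{aligned}\tag{10}$$
each with error $O((y_0+\sqrt\mu)(\mu y^2+s^2))$. Fix $\vartheta>0$ with $\vartheta\sup|q'|\le\Gamma/2$. For small $y_0$ and $\mu$, the function
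$$V=W+\mu U-(\tfrac12+\vartheta)\mu qy$$
then satisfies $\Delta V\le-c'(\mu y^2+s^2)$, with $c'>0$.

Next, $x_n$ is bounded above. Let $x_*$ be any maximum point of the periodic function $U+q_0x$, so that $q(x_*)=q_0$. If the orbit never passes such a point rightward, the bound is clear. Otherwise $x_n\le x_*<x_{n+1}$ for some $n$, and $y_n>0$.

Suppose that $y_n,\dots,y_{k-1}>0$. The choice of $x_*$, together with $x_*-x_n=O(y_0)$, gives $U(x_n)-U(x_k)\ge q_0(x_k-x_n)/2$. By Eq. (10), each of these steps has $\Delta(W+\mu U)\ge-C\mu y_0\,\Delta x$. Therefore
$$W(y_k)\ge\mu q_0(x_k-x_n)/4.\tag{11}$$
If $y_k\le0$, then $y_k=O(\mu)$, and Eq. (11) gives $x_k-x_*=O(\mu)$. But then $q(x_k)>0$, and Eq. (9) gives $y_k>0$, a contradiction. Thus Eq. (11) holds for all $k>n$, and it bounds $x_k$.

It follows that $V$ is bounded below, so $y_n\to0$ and $q(x_n)\to0$. Since $V$ does not increase and $U\to\infty$ as $x\to-\infty$, the sequence $x_n$ is bounded. Its increments tend to zero, so its limit set is connected. The zeros of $q$ are isolated, and hence $x_n$ converges. ∎

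**Proof of Theorem 1.** Take $c\le1$.

*Step 1: no particle runs forever.* Suppose that $h>\sqrt\mu$ for all large times. The motion is then monotone and unbounded, say to the right. Lemma 3 gives
$$\limsup h_n-\liminf h_n\le C_0\sqrt\mu.\tag{12}$$
By (B), for each $E_*\in[0,H]$ there are $\psi_*$ and $N$ such that
$$\sum_{k=0}^{N-1}M\big(E_*,\theta+kw(E_*),\psi_*\big)<0\quad\text{for all }\theta.$$
For $E_*>0$ this holds because the averages converge uniformly to $\overline M$. For $E_*=0$ take $N=1$, so that $w$ is not needed.

By Lemma 2 and continuity, $h_{n+N}\le h_n-\beta\mu N$, with $\beta>0$, whenever $(h_n,\psi_n)$ lies in a rectangle about $(E_*,\psi_*)$ that is independent of $\mu$. Finitely many of the corresponding energy intervals cover $[0,H]$. By Eq. (12), $h_n$ eventually remains in one of them.

The phase $\psi_n$ moves by $2\pi|\sigma|$ per step. It therefore spends at least a fixed multiple of $1/|\sigma|$ consecutive steps in the associated arc, infinitely often. Each such passage lowers $h_n$ by at least $c_1\mu/|\sigma|\ge c_1\sqrt\mu/c$. This contradicts Eq. (12) if $c<c_1/C_0$.

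Thus $h\le\sqrt\mu$ at some time, and $h\le(C_0+1)\sqrt\mu$ thereafter.

*Step 2: the separatrix layer.* By (A) and (B), one can choose $\zeta>0$ so that $m^++m^-\le-5\zeta$ everywhere and $m^\pm\le-3\zeta$ on some arcs $I^\pm$. Apply Lemma 1, counting each transit together with the next stay. Two opposite transits of the same well then lose at least $\zeta\mu$ in total. So does a single transit in direction $\pm$ of a well with $\psi_n\in I^\pm$.

Suppose that $h\ge-h_*$ at all later times. Consider a maximal block of consecutive wells with $\psi_n\in I^+$. In crossing it from left to right, the particle transits each well once more rightward than leftward. It therefore loses at least $c_2\mu/|\sigma|$. For small $c$ this is impossible, because $0\le h\le(C_0+1)\sqrt\mu$ at both end ridges. Blocks associated with $I^-$ likewise stop leftward motion. Both kinds of block recur along the whole line, so $\xi$ is bounded.

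Only finitely many wells are then visited, and the transits of each alternate in direction. Infinitely many transits would give $h\to-\infty$. Hence there is a final stay, and the solution converges to a saddle solution.

In the remaining case, $h<-h_*$ at some time. While $-h_*\le h<0$, transits alternate within a single well, so $h$ can rise by only $O(\mu)$. The particle thus remains in that well, with $h\le-h_*/2$.

*Step 3: motion inside a well.* The forcing has period $P=2\pi/\Omega$, with bounds that are uniform over the wells. Let $(I,\varphi)$ be the action-angle variables of the pendulum and $\omega(I)$ its frequency, for which $\omega'<0$. In $h\le-h_*/2$, only finitely many levels satisfy a resonance $k\omega=j\Omega$ with integers $k\ge1$ and $1\le j\le J$.

Remove small neighborhoods of these levels and of the bottom. On the remaining unperturbed orbits, geometric summation gives
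$$\int_0^SvF\,d\tau=-\eta S\langle v^2\rangle+O(1)$$
uniformly. For a fixed large $S$ and small $\mu$, the energy there falls by a positive multiple of $\mu$ in time $S$. It changes by only $O(\mu)$ during any such interval. Each solution therefore eventually stays in a prescribed small neighborhood of one resonant level or of the bottom.

Near a resonant level $I_*$, take the time-$kP$ map and subtract $2\pi j$ from the angle. Put $x=\varphi$ and $y=kP\omega'(I_*)(I-I_*)$. The Jacobian is $e^{-\mu\eta kP}$. Moreover, $\dot I=\mu vF/\omega$ has mean $-\mu\eta I$ over $\varphi$ at each fixed time, because $(g-\delta)\,d\xi$ is then an exact differential. Lemma 4 applies and gives convergence to a periodic solution.

Near the bottom, $2/\Omega\notin\mathbb Z$ means $e^{2iP}\ne1$. In particular, there is a $P$-periodic solution $z$ within $O(\mu)$ of the center. The difference $x=\xi-z$ satisfies
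$$\ddot x+\sin x=\mu[-\eta\dot x+xG(x,\tau)],$$
with $G$ periodic in $\tau$ and bounded in $C^1$. For $x=\rho\cos(\tau-\tau_0)$, the integral of $x\dot xG(0,\tau)$ over $N$ periods is $O(\rho^2)$ uniformly in $N$, since $e^{2iP}\neq1$. For a solution of amplitude $\rho$, the quantity $\dot x^2/2+1-\cos x$ therefore changes in $N$ periods by
$$\mu\rho^2\,[-\eta NP/2+O(1)+O_N(\rho+\mu)].$$
Choose $N$ large, and then the neighborhood and $\mu$ small. It follows that $(x,\dot x)\to0$.

All solutions are now asymptotically periodic. Recurrent points of the flow are therefore periodic, and the variational principle gives zero entropy. For fixed $\Psi$ there are countably many limiting solutions. A positive Lyapunov exponent requires a limit with an expanding multiplier. Because areas contract, such a limit is a saddle, and its stable set has measure zero. ∎

The proof of Theorem 2 uses two published results on smooth surface diffeomorphisms. A topological crossing of the stable and unstable manifolds of a saddle implies positive entropy on a compact invariant set [10]. Positive entropy in turn implies a hyperbolic horseshoe [11]. Parts (a) and (c) use the standard technique of stretching arcs. The two-transit homoclinic orbits in (b) are analogous to those of the perturbed figure-eight [12].

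**Proof of Theorem 2.** (a) Choose $\kappa>0$ such that $M(0,\cdot,\psi)$ takes values above $3\kappa$ and below $-3\kappa$ for every $\psi$. By (iii), there is $\kappa'\in(0,\kappa)$ such that $w$ varies by more than $12\pi$ on $\mathcal B=[\kappa'\mu,\kappa\mu]$.

Consider arcs of solutions starting rightward from $\xi=-\pi$, with initial phases in a fixed interval of length $2\pi$. Call an arc *$n$-good* if $h_0,\dots,h_n\in\mathcal B$ on it and the real lift of $\theta_n$ ranges over an interval of length $2\pi$. Varying the initial phase gives a $0$-good arc.

Apply Lemma 1, with $\zeta=\kappa/3$, to an $n$-good arc. Some solution reaches the next ridge with $h_{n+1}>\kappa\mu$, and another fails to reach it monotonically. Monotone arrival with $h_{n+1}>\kappa'\mu$ is an open condition. At its boundary, the speed bound in Lemma 2 gives arrival with $h_{n+1}=\kappa'\mu$. Thus $h_{n+1}$ ranges over exactly $\mathcal B$ on some subarc.

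By Eq. (8), $\theta_{n+1}$ varies there by more than $9\pi$. This yields two $(n+1)$-good subarcs whose phase ranges are $5\pi$ apart. Their travel times to the center of well $n+1$ differ by at least $3\pi/\Omega$. The speed exceeds $1$ within distance $1$ of a center, so their positions differ by $\min(1,3\pi/\Omega)$ at some time. Iteration gives $2^n$ separated orbits in time $O(n\ln(1/\mu))$.

(b) Take $\Psi$ equal to the given phase, and work in well $0$. By symmetry, assume that $m^+>0$. Choose $\theta_*$ with $-m^+<M^-(0,\theta_*,\Psi)<0$, and take $\zeta$ small in Lemma 1.

Parametrize the leftward unstable branch of the saddle near $\pi$ by its phase $\theta_1$ at the center. The solution with $\theta_1=\theta_*$ has negative energy of order $\mu$ in the next stay, so it returns. Its phase $\theta_2$ on recrossing the center is continuous in $\mu$ and tends to infinity as $\mu\to0$. Along a sequence $\mu\to0$, this phase therefore maximizes $M^+$, and the solution reaches $\xi=\pi-r$ with $h>2\zeta\mu$.

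Fix such a $\mu$, and take the maximal interval about $\theta_*$ of solutions that return after this stay. On it $\theta_2$ is unbounded. Indeed, either the interval is $\mathbb R$ and periodicity applies, or the duration of the stay diverges at an endpoint. Some returning solution thus has $M^+(0,\theta_2,\Psi)\le-D^+(0)$. Since $h\le0$ at its turning point, it arrives with $h<-2\zeta\mu$.

The local stable manifold meets $\xi=\pi-r$ in a graph over $\tau$ on which $|h|<2\zeta\mu$. The unstable manifold passes from one side of this graph to the other. Both are analytic, so they cross topologically, and [10] applies.

(c) The levels with $w(E)\in2\pi\mathbb Z$ accumulate at zero. Fix one with $|A|>D$, and put $h_n=E+\sqrt\mu\,y_n$. For bounded $y_n$, regular perturbation theory gives, modulo $2\pi$ in $\theta$,
$$\begin{aligned}\theta_{n+1}&=\theta_n+\sqrt\mu\,w'(E)y_n+O(\mu),\\ y_{n+1}&=y_n+\sqrt\mu\,[-D+A\sin\theta_n+B_\sigma\sin(p\theta_n+\psi_n)]+O(\mu).\end{aligned}\tag{13}$$
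Here $B_\sigma=b\Lambda_E^+(K_s,p\Omega)$, and the errors hold in $C^1$. Replace $y_n$ by
$$y_n-\sqrt\mu\,B_\sigma\operatorname{Im}\frac{e^{i(p\theta_n+\psi_n)}}{e^{-2\pi i\sigma}-1}.$$
This removes the term in $B_\sigma$ and leaves errors $\sqrt\mu\,O(\sqrt\mu/|\sigma|)$.

The vector field $(w'y,\,-D+A\sin\theta)$ has a saddle, with eigenvalues $\pm\nu$. In its linear eigencoordinates,
$$\Delta z_\pm=\sqrt\mu\,(\pm\nu z_\pm+e_\pm).$$
On a small square $|z_\pm|\le\rho$, one has $|e_\pm|\le\nu\rho/2$ if $|\sigma|/\sqrt\mu$ is large. The image of any arc in the square joining the sides $z_+=\pm\rho$ then contains another such arc. Nested subarcs give an orbit that remains in the square, and hence crosses every subsequent well.

(d) Choose $E$ as in (c), with $\Lambda_E^+(pK+l,p\Omega)\ne0$ as well. For $\sigma=C_1\sqrt\mu$, Eq. (13) is a first-order scheme, with step $\sqrt\mu$, for
$$\frac{d^2\theta}{dt^2}=w'(E)\,[-D+A\sin\theta+B\sin(p\theta+\Psi-2\pi C_1t)].\tag{14}$$
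At $b=0$ this is a tilted pendulum with a contractible homoclinic loop $\theta^0(t)$. For large $C_1$, averaging [3] shows that the saddle persists and that its manifolds remain close to the loop, for all $b$ in a neighborhood of $[0,b_1]$. Their distance along a transversal is analytic in $(\Psi,b)$. By Melnikov's formula, its $b$-derivative at $b=0$ is a nonzero multiple of
$$\operatorname{Im}\Big[e^{i\Psi}\int\frac{d\theta^0}{dt}\,e^{ip\theta^0}e^{-2\pi iC_1t}\,dt\Big].$$
This Fourier transform is analytic in $C_1$ and not identically zero. Choose $C_1$ outside its zeros. For all but finitely many $b$, the manifolds then do not coincide, and area preservation forces them to cross. By [10,11], the period map of Eq. (14) has a hyperbolic horseshoe.

Group the steps of Eq. (13) at the indices $n_k=\lfloor k/\sigma\rfloor$. The resulting maps converge in $C^1$ to this period map as $\mu\to0$, uniformly in $k$. Horseshoe orbits have a uniform exponential dichotomy, so the usual contraction argument shows that each is followed within $o(1)$ by an orbit of Eq. (13).

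There are therefore exponentially many solutions whose phases $\theta_n$ differ pairwise by a fixed amount at some well. A fixed fraction of them have nearly the same initial phase. Their travel times to that well differ by a fixed amount, so they are separated as in (a). ∎

**Proof of the Corollary.** For $p=1$ and $l=0$,
$$\max_\theta M^\pm=-D^\pm+|\Lambda_E^\pm|\,|a+be^{i\psi}|.$$
Thus (A) reads $(a+b)(|\Lambda_0^+|+|\Lambda_0^-|)<16\eta$. Condition (B) reads $|a-b|\,|\Lambda_E^\pm|<D^\pm(E)$, at $E=0$ and at the levels with $\Omega T\in2\pi\mathbb Z$.

On such a level, integration by parts gives $\Lambda_E^+=\Omega\int_{-T/2}^{T/2}e^{i\xi-i\Omega t}dt$. Here $e^{i\xi}=(\operatorname{cn}+i\operatorname{sn})^2(t/k)$, with modulus $k=(1+E/2)^{-1/2}$. This elliptic function has periods $T$ and $4it_*$, where
$$t_*=\int_0^{\pi/2}\big(1+\tfrac12E\cos^2\phi\big)^{-1/2}d\phi.$$
It has one pole per cell, with principal part $-4(t+it_*)^{-2}$. A contour shift, and the same calculation with $\Omega$ reversed, give
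$$\Lambda_E^\pm=\frac{4\pi\Omega^2e^{\pm\Omega t_*}}{\sinh(2\Omega t_*)}.\tag{15}$$
By continuity this also holds at $E=0$. Condition (A) is therefore $a+b<a_T$.

On a resonant level, $2\pi/\Omega\le T\le2\pi/\sqrt{2E}$, so $E\le0.72$. Also $0\le\pi/2-t_*\le\pi E/16$, and hence $\Omega t_*>1.42$. Since $2\coth(2.84)-1<1.02$, Eq. (15) gives
$$\ln(\Lambda_E^+/\Lambda_0^+)\le1.02\,\Omega\pi E/16\le E/4.$$
On the other hand, $dD^+/dE=\eta T$ and $T$ decreases, so $D^+(E)-D^+(0)\ge2\pi\eta E/\Omega$. With $D^+(0)\le(8+2\pi)\eta$, this gives
$$\ln[D^+(E)/D^+(0)]\ge\ln(1+0.36E)\ge E/4.$$
Finally, $\Lambda_E^-/\Lambda_E^+<0.06$, whereas $D^-/D^+\ge(8-2\pi)/(8+2\pi)>0.12$.

The smallest ratio $D^\pm/\Lambda_E^\pm$ is thus $a_M$, attained on the upper separatrix, and (B) is $|a-b|<a_M$. Since $a_T<2a_M$, Eq. (6) implies both conditions. The last two assertions follow from the formula for $\max_\theta M^\pm$ at $E=0$. ∎

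In conclusion, a control wave with a mismatch of order at most $\sqrt\mu$ can make every trajectory asymptotically periodic without any adjustment of its phase. Condition (A) and the separatrix part of (B) are necessary, apart from cases of equality, and the order of the mismatch cannot be improved. The results are asymptotic: $c$ and $\mu_0$ have not been evaluated, and the strongly driven simulations of [2] lie outside the proved range. The frequencies with $2/\Omega\in\mathbb Z$, and the necessity of (B) at $E>0$, are not settled here.
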